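\documentclass{amsart}
\usepackage{fullpage}

\title{Perfect bigrids and a characterization of the elliptic interpolation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\begin{abstract}
The $BC_n$-symmetric elliptic biorthogonal functions are built from interpolation functions, which have poles on one grid and vanish at infinitely many points of a second grid. We classify the pairs of grids for which such functions exist, in any number $n\geq 2$ of variables, assuming only that certain grid points are distinct. Apart from a family of determinants, the grids are arithmetic progressions on an elliptic curve or on one of four explicit degenerations. This is the rational analogue of Okounkov's characterization of interpolation Macdonald polynomials. We also prove that Macdonald's evaluation symmetry by itself implies the vanishing property, and so determine all dual pairs of triangular families of symmetric rational functions on such grids.
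\end{abstract}

\maketitle

The elliptic generalization of Macdonald--Koornwinder theory rests on the interpolation functions of Rains \cite{RainsBCn, Rainstrafo} and of Coskun and Gustafson \cite{CG}. A binomial sum of these functions, modelled on Okounkov's formula for Koornwinder polynomials \cite{OkBC}, gives a system which is biorthogonal for the elliptic Selberg integral and for the multivariate Frenkel--Turaev sum. Van de Bult and Rains studied what lies below this system by letting the nome $p$ tend to $0$. They treated one variable in \cite{vdBRuniv}, the multivariate functions in \cite{vdBRmult}, and the measures in \cite{vdBRmeas}. Their scheme takes the elliptic level as given. One would like to know whether anything lies above it, or beside it.

For polynomials there are good answers to this kind of question. In one variable we have Leonard's theorem \cite{Leonard} and its variants, such as \cite{VZ}. In several variables Okounkov \cite{OkNewton} classified the grids on which symmetric Newton interpolation has the extra vanishing property. For rational functions of one variable a classification program was recently begun in \cite{trios}. In several variables Rains \cite{RainsBCn} formulated the rational version of Okounkov's problem. He introduced \emph{bigrids}, which prescribe poles as well as zeros, called a bigrid \emph{perfect} if extra vanishing holds, and constructed examples. To our knowledge no classification has been given.

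We prove two theorems. The first, Theorem \ref{thmmain}, says that a regular bigrid $(a,b)$ in $n\geq 2$ variables is perfect if and only if either $a_{ij}$ and $b_{ij}$ depend only on $j-i$, or
\[
a_{ij}=\xi(z+jq-it),\qquad b_{ij}=\xi(w+jq-it),
\]
where $\xi$ is a function of degree two on an elliptic curve or on one of four degenerate groups. In the first case the interpolation functions are ratios of determinants. In the second they are the elliptic interpolation functions or limits of them. The second theorem, Theorem \ref{thmdual}, says that two triangular families of symmetric rational functions can satisfy the evaluation symmetry $R_\lambda(a_\mu)=\hat R_\mu(\hat a_\lambda)$ only if both bigrids are perfect. In one variable this symmetry puts no condition on the grids. In two or more it produces the elliptic curve and the parameters $q$ and $t$, although we assume no difference equation, no orthogonality, and no analytic dependence on the indices.

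The curve appears as follows. Each elementary square of either grid determines a line in $\PP^3$. Extra vanishing forces the lines of one grid to meet those of the other, so in general they belong to the two rulings of a quadric. The intersection of this quadric with $\PP^1\times\PP^1$ is the elliptic curve, in the manner of Poncelet's theorem in space \cite{GH}.

Our bigrids are infinite, and our regularity condition is stronger than that of \cite{RainsBCn}. It excludes coinciding poles in a row (hence the polynomial case, treated in \cite{OkNewton}), the case $t=1$, and bigrids in which a zero equals a pole. Theorem \ref{thmdual} leaves one free constant for each partition, and we do not determine which choices give biorthogonal systems.

Section \ref{secnot} fixes the notation. Section \ref{secint} gives the basic properties of perfect bigrids and the examples. In Section \ref{seccross} we derive an identity between cross-ratios, which we solve in Section \ref{seclines}. Section \ref{secdual} deals with duality. One degenerate configuration needs an extra computation, which is done in Appendix \ref{appcop}.

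\section{Notation}\label{secnot}

\subsection{Partitions}
Partitions have at most $n$ parts. We write $\lambda'$ for the conjugate of $\lambda$, and $\kappa\subset\lambda$ for inclusion of diagrams. A matrix $U$ indexed by partitions is \emph{triangular} if $U_{\lambda\kappa}=0$ unless $\kappa\subset\lambda$, and all $U_{\lambda\lambda}\neq0$. We write $M\sim M'$ if $M'=U_1MU_2^T$ with $U_1$ and $U_2$ triangular.

\subsection{Bigrids}
A \emph{bigrid} is a pair of arrays of points of $\PP^1(\C)$,
\[
a=(a_{ij})_{1\leq i\leq n,\ j\geq0},\qquad b=(b_{ij})_{1\leq i\leq n,\ j\geq1}.
\]
If only the columns $j\leq m$ are given we speak of a bigrid of \emph{shape} $m^n$.

\begin{definition}
A bigrid is \emph{regular} if no entry of $a$ equals an entry of $b$, and if within each array the entries in two different positions $(i,j)$ and $(i',j')$ differ whenever $i\leq i'$ and $j\geq j'$.
\end{definition}

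All bigrids below are regular. Our constructions are invariant under M\"obius transformations, so in formulas we may assume that all entries are finite. We adjoin auxiliary entries $a_{0j}$, $b_{n+1,j}$ and $b_{i0}$, chosen in any way that keeps the arrays regular. The \emph{nodes} attached to a partition $\mu$ are
\[
a_\mu=(a_{1,\mu_1},\ldots,a_{n,\mu_n}),\qquad b_\mu=(b_{1,\mu_1},\ldots,b_{n,\mu_n}).
\]

\subsection{Two product bases}
Let $\Lambda_m$ be the space of symmetric polynomials in $x_1,\ldots,x_n$ of degree at most $m$ in each variable. Its dimension is the number of partitions $\lambda\subset m^n$. Write
\[
\langle y_1,\ldots,y_m\rangle=\prod_{s=1}^n\prod_{j=1}^m(x_s-y_j)\in\Lambda_m.
\]
This is the kernel of the dual Cauchy identity, whose elliptic form is in \cite{RainsBCn}. For $\lambda\subset m^n$ put
\[
F_\lambda=\langle b_{\lambda_1'+1,1},\ldots,b_{\lambda_m'+1,m}\rangle,\qquad
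G_\lambda=\langle a_{\lambda_1',0},\ldots,a_{\lambda_m',m-1}\rangle.
\]

\begin{lemma}\label{lembases}
For $\mu\subset m^n$ we have $F_\lambda(b_\mu)=0$ unless $\mu\subset\lambda$. For any partition $\mu$ we have $G_\lambda(a_\mu)=0$ unless $\lambda\subset\mu$. Moreover $F_\lambda(b_\lambda)$ and $G_\lambda(a_\lambda)$ are nonzero. In particular the $F_\lambda$ and the $G_\lambda$ are bases of $\Lambda_m$.
\end{lemma}
\begin{proof}
If $\mu\not\subset\lambda$, take the largest $j$ with $\mu_{\lambda_j'+1}\geq j$. By maximality equality holds, so $b_{\lambda_j'+1,j}$ is a coordinate of $b_\mu$. If $\lambda\not\subset\mu$, take the smallest $j$ with $\mu_{\lambda'_j}<j$. By minimality $\mu_{\lambda_j'}=j-1$, so $a_{\lambda_j',j-1}$ is a coordinate of $a_\mu$. Finally, $j\leq\lambda_i$ is equivalent to $i\leq\lambda_j'$, so regularity shows that $b_{i,\lambda_i}\neq b_{\lambda_j'+1,j}$ and $a_{i,\lambda_i}\neq a_{\lambda_j',j-1}$ for all $i$ and $j$.
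\end{proof}

\subsection{Spaces of functions}
By the lemma we may define
\begin{align*}
V_\lambda&=\operatorname{span}\{F_\kappa:\kappa\subset\lambda\}=\{P\in\Lambda_m: P(b_\mu)=0\text{ for }\mu\subset m^n,\ \mu\not\subset\lambda\},\\
W_\lambda&=\operatorname{span}\{G_\nu:\lambda\subset\nu\subset m^n\}=\{P\in\Lambda_m: P(a_\mu)=0\text{ for }\mu\subset m^n,\ \lambda\not\subset\mu\}.
\end{align*}
Comparing the two descriptions, we see that these spaces do not depend on the auxiliary entries. We also regard $V_\lambda$ as a space of rational functions, by dividing by $F_\emptyset=\langle b_{11},\ldots,b_{1m}\rangle$. It is then independent of $m\geq\lambda_1$, and consists of the symmetric rational functions whose poles are bounded by $\lambda$. For $n=1$ it is the space of functions with at most simple poles at $b_{11},\ldots,b_{1\lambda_1}$.

\section{Interpolation functions}\label{secint}

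\begin{definition}
A bigrid is \emph{perfect} if for every $\lambda$ there is a nonzero $R^*_\lambda\in V_\lambda$ such that $R^*_\lambda(a_\mu)=0$ unless $\lambda\subset\mu$. A bigrid of shape $m^n$ is perfect if $V_\lambda\cap W_\lambda\neq0$ for all $\lambda\subset m^n$.
\end{definition}

For $n=1$ every bigrid is perfect. For $n\geq2$ the problem is heavily overdetermined. We first record how it behaves under truncation; compare \cite{RainsBCn}.

\begin{lemma}\label{lemdelete}
Consider a bigrid of shape $m^n$. Each of the following operations maps $V_\lambda\cap W_\lambda$ injectively to the corresponding space for a smaller bigrid.
\begin{enumerate}
\item If $\lambda_n>0$, divide by $\langle a_{n0}\rangle$. The first column of each array is deleted, and $\lambda$ becomes $\lambda-1^n$.
\item If $\lambda_n=0$, set $x_n=a_{n0}$. The last row of each array is deleted.
\item If $\lambda_1=m$, set $x_1=b_{1m}$. The first row of each array is deleted, and $\lambda$ becomes $\bar\lambda=(\lambda_2,\ldots,\lambda_n)$.
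\end{enumerate}
\end{lemma}
\begin{proof}
We use the deleted entries as auxiliary ones. In (1) every $G_\nu$ with $\nu\supset\lambda$ is $\langle a_{n0}\rangle$ times the new $G_{\nu-1^n}$, and division does not affect the vanishing at the nodes $b_\mu$ with $\mu_n>0$. In (2) every $F_\kappa$ with $\kappa\subset\lambda$ becomes a nonzero multiple of the new $F_\kappa$, and the new nodes are the $a_\mu$ with $\mu_n=0$. In (3) the $F_\kappa$ with $\kappa_1<m$ become zero, while $F_\kappa$ and $G_\kappa$ with $\kappa_1=m$ become nonzero multiples of $F_{\bar\kappa}$ and $G_{\bar\kappa}$.
\end{proof}

We define the \emph{Cauchy matrix} of a bigrid of shape $m^n$ by
\[
K_{\lambda\mu}=F_\lambda(a_\mu)=\prod_{i=1}^n\prod_{j=1}^m(a_{i,\mu_i}-b_{\lambda_j'+1,j}),\qquad \lambda,\mu\subset m^n.
\]
It is invertible by Lemma \ref{lembases}.

\begin{corollary}\label{corbasic}
Consider a bigrid of shape $m^n$.
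\begin{enumerate}
\item A nonzero element of $V_\lambda\cap W_\lambda$ does not vanish at $a_\lambda$. Hence $\dim V_\lambda\cap W_\lambda\leq1$.
\item The bigrid is perfect if and only if $K\sim1$.
\item If it is perfect, then so is its \emph{transpose}, the bigrid of shape $n^m$ with $\tilde a_{ji}=b_{i+1,j}$ and $\tilde b_{ji}=a_{i,j-1}$.
\end{enumerate}
An infinite bigrid is perfect if and only if its truncations to all shapes $m^n$ are perfect.
\end{corollary}
\begin{proof}
Part (1) is trivial if $m=0$ or $n=0$, and follows in general by induction from the first two operations of Lemma \ref{lemdelete}. By (1) the functions $R^*_\kappa$ are linearly independent, so those with $\kappa\subset\lambda$ form a basis of $V_\lambda$. Expanding $F_\lambda$ in this basis gives $K=U_1U_2^T$. Conversely, if $K=U_1U_2^T$, then $\sum_\kappa (U_1^{-1})_{\lambda\kappa}F_\kappa$ lies in $V_\lambda\cap W_\lambda$. The transpose is regular and its Cauchy matrix is $\tilde K_{\mu'\lambda'}=\pm K_{\lambda\mu}$, which gives (3). The last claim follows from the uniqueness in (1).
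\end{proof}

We now list the examples. A bigrid is of \emph{Schur type} if
\begin{equation}\label{eqschur}
a_{ij}=\alpha_{j+n-i},\qquad b_{ij}=\beta_{j+n-i}
\end{equation}
for some sequences $\alpha$ and $\beta$. It is of \emph{group type} if, after a M\"obius transformation,
\begin{equation}\label{eqgroup}
a_{ij}=\xi(z+jq-it),\qquad b_{ij}=\xi(w+jq-it)
\end{equation}
for some $z,w,q,t\in\Gamma$. Here the group $\Gamma$ (written additively in \eqref{eqgroup}) and the map $\xi:\Gamma\to\PP^1$ are taken from the following table.
\[
\begin{array}{c|c|c|c|c|c}
\Gamma&\text{an elliptic curve}&\C^*&\C&\C^*\times\Z/2&\C\times\Z/2\\ \hline
\xi&\wp(u)&u+1/u&u^2&(u,e)\mapsto u^{(-1)^e}&(u,e)\mapsto(-1)^eu
\end{array}
\]
In each case the fibers of $\xi$ are the orbits of a reflection $u\mapsto c-u$ of $\Gamma$. Regularity forces $q$ to have infinite order.

\begin{proposition}\label{propexamples}
Regular bigrids of Schur type and of group type are perfect.
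\end{proposition}
\begin{proof}
For Schur type put $p_r(x)=\prod_{0\leq k<r}(x-\alpha_k)\prod_{r<k<m+n}(x-\beta_k)$. Since $p_r(\alpha_s)=0$ for $s<r$ and $p_r(\beta_s)=0$ for $s>r$, the polynomial
\[
\det\big(p_{\lambda_j+n-j}(x_i)\big)_{i,j=1}^n\Big/\prod_{i<j}(x_i-x_j)
\]
is a nonzero element of $V_\lambda\cap W_\lambda$.

For an elliptic curve $\C^*/p^\Z$ we use the following theorem from \cite[Section 3]{RainsBCn}, in multiplicative notation. For generic $a,b,q,t$ and each $\lambda\subset m^n$ there is a nonzero $BC_n$-symmetric theta function of degree $m$ which vanishes at $(aq^{\mu_i}t^{n-i})_i$ unless $\lambda\subset\mu$, and at $(bq^{m-\mu_i}t^{i-1})_i$ unless $\mu\subset\lambda$, for $\mu\subset m^n$. Up to a fixed factor, such theta functions are the elements of $\Lambda_m$ in the variables $\xi(x_s)$. As $\xi$ is even, this proves the claim for generic parameters.

Among regular bigrids of shape $m^n$ the condition $V_\lambda\cap W_\lambda\neq0$ is closed, so it remains to obtain the other four groups as limits. Let $\xi_p(u)=\sum_{k\in\Z}p^ku/(1-p^ku)^2$, which is an affine function of $\wp$. As $p\to0$,
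\[
\xi_p(u)\to\frac{1}{u+1/u-2},\qquad p^{-1/4}\xi_p(p^{1/4}u)\to u,\qquad p^{-1/4}\xi_p(p^{3/4}u)\to\frac1u.
\]
The first limit gives $\C^*$. The other two give $\C^*\times\Z/2$, through the homomorphism $(u,e)\mapsto p^{e/2}u$. The additive groups follow by substituting $u=\exp(\epsilon v)$ and letting $\epsilon\to0$.
\end{proof}

\section{A condition on cross-ratios}\label{seccross}

Consider an elementary square in each array,
\[
\begin{pmatrix}A&B\\C&D\end{pmatrix}=\begin{pmatrix}a_{i,j-1}&a_{ij}\\a_{i+1,j-1}&a_{i+1,j}\end{pmatrix},\qquad
\begin{pmatrix}A'&B'\\C'&D'\end{pmatrix}=\begin{pmatrix}b_{kl}&b_{k,l+1}\\b_{k+1,l}&b_{k+1,l+1}\end{pmatrix}.
\]

\begin{proposition}\label{propcross}
Take a perfect bigrid of shape $m^n$, and let $1\leq i,k<n$ and $1\leq j,l<m$. If $k\leq i$ or $j\leq l$, then
\begin{equation}\label{eqcross}
(A-C')(D-B')(C-D')(B-A')=(A-B')(D-C')(C-A')(B-D').
\end{equation}
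\end{proposition}
\begin{proof}
Note that \eqref{eqcross} is unchanged if we exchange the two squares, and also if we transpose both of them.

\emph{Step 1: the case $j=k=1$.} Here we only use that $R^*_{(r)}$ exists for every one-row partition $(r)$. The space $V_{(r)}$ is spanned by the products
\[
\prod_{s=1}^n\psi_h(x_s)\quad(0\leq h\leq r),\qquad\text{where}\quad\psi_h(x)=\prod_{1\leq g\leq h}\frac{x-b_{2g}}{x-b_{1g}}.
\]
By Corollary \ref{corbasic}(1) it is also spanned by $R^*_{(0)},\ldots,R^*_{(r)}$. All but the first two of these vanish at the nodes $a_\mu$ with $\mu_1\leq1$. So the values of the products with $h=l-1,l,l+1$ at the nodes with $\mu=1^{i-1},1^i,1^{i+1}$ form a singular matrix. Put $\chi(x)=(x-C')/(x-A')$ and $\chi'(x)=(x-D')/(x-B')$. After scaling rows and columns the matrix is
\[
\begin{pmatrix}\chi(B)/\chi(A)&1&\chi(C)/\chi(D)\\1&1&1\\\chi'(A)/\chi'(B)&1&\chi'(D)/\chi'(C)\end{pmatrix},
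\]
and therefore
\[
\Big(\frac{\chi(B)}{\chi(A)}-1\Big)\Big(\frac{\chi'(D)}{\chi'(C)}-1\Big)=\Big(\frac{\chi(C)}{\chi(D)}-1\Big)\Big(\frac{\chi'(A)}{\chi'(B)}-1\Big).
\]
We have
\[
\frac{\chi(B)}{\chi(A)}-1=\frac{(A-B)(A'-C')}{(B-A')(A-C')},
\]
and similar formulas for the other three factors. Both sides have the nonzero numerator $(A-B)(C-D)(A'-C')(B'-D')$, and equating the denominators gives \eqref{eqcross}.

\emph{Step 2: the case $k=l=1$.} View $R^*_{(r)}$ as an element of $\Lambda_r$. Set $x_s=a_{s,r-1}$ for $s<i$ and $x_s=a_{s0}$ for $s>i+1$. Each $F_{(h)}$ becomes a nonzero multiple of its analogue in two variables. We therefore obtain a nonzero symmetric polynomial in two variables, of degree at most $r$ in each, which vanishes at the points
\[
(a_{ig},a_{i+1,h})\quad(r>g\geq h\geq0)\qquad\text{and}\qquad(b_{1g},b_{2h})\quad(r\geq g\geq h\geq1).
\]
These two sets of points have the same form. So the polynomial is also an interpolation function $R^*_{(r)}$ for the two-row bigrid in which the roles are exchanged: its zeros are rows $1,2$ of $b$ and its poles are rows $i,i+1$ of $a$, with the columns renumbered. Step 1, applied to this bigrid, gives \eqref{eqcross}.

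\emph{Step 3.} By Lemma \ref{lemdelete} we may delete initial rows and columns before applying Steps 1 and 2. This proves \eqref{eqcross} whenever $k\leq i$. Applying that result to the transposed bigrid proves it whenever $j\leq l$.
\end{proof}

\section{Configurations of lines}\label{seclines}

In this section $(a,b)$ is an infinite perfect bigrid and $n\geq2$.

\subsection{The lines of a bigrid}
Embed $S=\PP^1\times\PP^1$ in $\PP^3$ by $(x,y)\mapsto(1:x:y:xy)$. We call the lines contained in $S$ \emph{fibers}, and write $(x,y)^*=(y,x)$. This involution is induced by a reflection of $\PP^3$. A plane section of $S$ is either a pair of fibers or the graph $y=g(x)$ of a M\"obius map. The lines through a point $O\notin S$ cut out an involution
\begin{equation}\label{eqproj}
(x,y)\mapsto(\gamma(y),\gamma^{-1}(x))
\end{equation}
of $S$, for some M\"obius map $\gamma$. If $O$ lies in the plane of the graph of $g$, then $\gamma g$ is an involution.

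Put $e_{ij}=(a_{ij},a_{i+1,j})$ and $f_{kl}=(b_{kl},b_{k+1,l})$. For $j,l\geq1$ let $L_{ij}$ be the line through $e_{i,j-1}$ and $e_{ij}^*$, and let $M_{kl}$ be the line through $f_{kl}^*$ and $f_{k,l+1}$. We call these two points the \emph{endpoints} of the line. They are distinct by regularity. The lines $L_{ij}$ with fixed $i$ form a \emph{strip}, and so do the $M_{kl}$ with fixed $k$.

Up to sign, the difference of the two sides of \eqref{eqcross} is the determinant of the four points $(A,C)$, $(D,B)$, $(C',A')$, $(B',D')$ of $\PP^3$. So Proposition \ref{propcross} says:
\begin{equation}\label{eqmeet}
L_{ij}\text{ meets }M_{kl}\text{ whenever }k\leq i\text{ or }j\leq l.
\end{equation}

The entries of a row are distinct, so a fiber contains only finitely many endpoints. We use three consequences repeatedly. Each strip contains infinitely many different lines. A point lying on infinitely many of our lines is not on $S$. A plane containing infinitely many of them cuts $S$ in a graph.

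Pl\"ucker coordinates identify lines with isotropic vectors, up to scaling, in a quadratic space of dimension $6$. Two lines meet exactly when their vectors are orthogonal. A totally isotropic subspace of dimension $2$ is a pencil $(O,\pi)$, consisting of the lines through $O$ in the plane $\pi$. One of dimension $3$ consists of all lines through a point or all lines in a plane.

Let $\A_i$ be the span of the $L_{ij}$ with $j\geq j_0$, which is independent of $j_0$ for large $j_0$. Define $\B_k$ in the same way from the $M_{kl}$, and put $\A=\sum_i\A_i$ and $\B=\sum_k\B_k$. These spaces have dimension at least $2$. By \eqref{eqmeet},
\begin{equation}\label{eqorth}
\text{every }L_{ij}\text{ is orthogonal to }\B,\qquad\text{every }M_{kl}\text{ is orthogonal to }\A_i\text{ for }i\geq k.
\end{equation}

\begin{lemma}\label{lempencil}
Let $(O,\pi)$ be a pencil such that $O\notin S$ and $\pi\cap S$ is invariant under $*$. If all lines of a strip are orthogonal to this pencil, then either all of them lie in $\pi$, or none does and all pass through $O$.
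\end{lemma}
\begin{proof}
Each line of the strip lies in $\pi$ or passes through $O$. If one lies in $\pi$, then its neighbors in the strip have an endpoint in $\pi$. That endpoint differs from $O\in\pi$, so the neighbors lie in $\pi$ as well.
\end{proof}

To prove that a bigrid is of group type it suffices to find $\Gamma,\xi,q,t$ such that every strip is \emph{standard}. By this we mean that its points $e_{ij}$ (or $f_{kj}$) are $(\xi(u+jq),\xi(u+jq-t))$ for some $u\in\Gamma$ depending on the strip. Indeed, consecutive strips share a row, and since $q$ has infinite order, $\xi(u'+jq)=\xi(u-t+jq)$ for all $j$ implies $u'=u-t$.

Every M\"obius map other than the identity lies in a unique one-parameter group $H\cong\C^*$ or $\C$. When such a group is given, we choose a coordinate in which it acts by multiplication; for $H\cong\C$, products are to be read as sums. The involutions that invert $H$ are then the maps $x\mapsto s/x$. In these situations we take $\Gamma=H\times\Z/2$.

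\subsection{Rulings of a quadric}

\begin{proposition}\label{propquadric}
If $\dim\A=\dim\B=3$ and the quadratic form is nondegenerate on $\A$, then the bigrid is of Schur type or of group type.
\end{proposition}
\begin{proof}
The isotropic vectors of $\A$ and of $\B=\A^\perp$ are the two rulings of a smooth quadric $Q$. By \eqref{eqorth} every $L_{ij}$ is in the first ruling. Three lines of that ruling span $\A$, so $\A_i=\A$ for all $i$, and every $M_{kl}$ is in the second ruling.

Suppose $Q=S$. As $B\neq C$, the $L_{ij}$ are fibers $x=\text{const}$, and so the $M_{kl}$ are fibers $y=\text{const}$. Thus $A=D$ and $A'=D'$ for all squares, which is \eqref{eqschur}.

Otherwise $E=Q\cap S$ is a curve of bidegree $(2,2)$ on $S$. It contains no fiber. Indeed, a fiber on $Q$ would meet all the $L_{ij}$ or all the $M_{kl}$, and would therefore contain infinitely many endpoints. So each of our lines meets $S$ transversally in its two endpoints, and these are smooth points of $E$. It follows that $E$ is either irreducible or the union of two different graphs $C_1$ and $C_2$. In the second case each line has one endpoint on each graph.

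Every component of $E$ contains infinitely many points whose image under $*$ lies on $E$, so $E^*=E$. The diagonal is not a component, since no endpoint lies on it. Hence the equation of $E$ is symmetric in $x$ and $y$, and so is that of $Q$. The reflection $*$ thus preserves $Q$ and exchanges its rulings. Let $\iota$ be the involution of $E$ cut out by the first ruling, and put $\tau(e)=\iota(e)^*$. Then
\[
e_{ij}=\tau(e_{i,j-1}),\qquad f_{k,l+1}=\tau(f_{kl}).
\]

Suppose $E$ is irreducible. Its smooth locus is an elliptic curve, $\C^*$ or $\C$, which we take as $\Gamma$. The projection to $x$, the first ruling, and the quotient by $*$ are morphisms of degree two from $E$ to smooth rational curves. (The last one maps $E$ to a conic in the symmetric square of $\PP^1$.) Their involutions are therefore reflections $u\mapsto c-u$. Choose the origin so that $x$ is even. After a M\"obius transformation $x=\xi(u)$. If $*$ is $u\mapsto t-u$, then $y=\xi(u-t)$. The map $\tau$ is a translation by some $q$, so all strips are standard.

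Now suppose $C_1$ and $C_2$ are the graphs of $g_1$ and $g_2$, and let $H$ contain $g_1^{-1}g_2$. The map $\iota:C_1\to C_2$ is the identity on the scheme $C_1\cap C_2$. Hence on the coordinate $x$ it acts by an element $h\in H$. There are two cases.
\begin{itemize}
\item The map $*$ exchanges $C_1$ and $C_2$. Then $g_1=g_2^{-1}=g\in H$, and $\tau$ multiplies $x$ by $h/g$ on $C_1$ and by $g/h$ on $C_2$. The strips are standard with $q=(h/g,0)$ and $t=(1/g,0)$.
\item The map $*$ preserves both. After rescaling, $g_1(x)=s/x$ and $g_2(x)=1/(sx)$. Then $\tau$ exchanges the components, sending $x$ to $1/(hsx)$ from $C_1$ and to $hs/x$ from $C_2$. The strips are standard with $q=(hs,1)$ and $t=(s,1)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Pairs of pencils}

\begin{proposition}\label{proppencils}
If $\dim\A=\dim\B=3$ and the quadratic form has rank $2$ on $\A$, then the bigrid is of group type.
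\end{proposition}
\begin{proof}
There are planes $\pi_1\neq\pi_2$, and points $O_1\neq O_2$ on the line $\ell=\pi_1\cap\pi_2$, such that the isotropic vectors of $\A$ form the pencils $(O_1,\pi_1)$ and $(O_2,\pi_2)$. Those of $\B=\A^\perp$ then form the pencils $(O_1,\pi_2)$ and $(O_2,\pi_1)$. By the definition of $\A$ and $\B$, each of these four pencils contains infinitely many of our lines. So $O_r\notin S$, and $C_r=\pi_r\cap S$ is the graph of a map $g_r$. As before, $C_1\cup C_2$ is invariant under $*$, and hence so is $\ell\cap S=C_1\cap C_2$.

All $L_{ij}$ lie in $\A$. None has an endpoint on $\ell$. For if $e_{ij}\in\ell$, then $L_{i,j+1}=\ell$, so $e_{i,j+1}\in\ell$, and so on forever, which is impossible. Thus the component containing $e_{ij}$ determines the pencil containing $L_{i,j+1}$. The same holds for the $M_{kl}$, as far as they lie in $\B$.

Let $\gamma_r$ correspond to $O_r$ as in \eqref{eqproj}, and let $H$ contain $g_1^{-1}g_2$. Both $\gamma_rg_1$ and $\gamma_rg_2$ are involutions, which implies that they invert $H$.

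Suppose first that $*$ exchanges $C_1$ and $C_2$. Then $g_1=g_2^{-1}=g\in H$, and the $\gamma_r$ are involutions inverting $H$. After rescaling, $\gamma_1(x)=s/x$ and $\gamma_2(x)=1/(sx)$. Every strip of $a$ alternates between the two pencils, so $\A_i=\A$ and all $M_{kl}$ lie in $\B$. If $e_{ij}$ or $f_{kl}$ lies on $C_r$, the next point of its strip is obtained by applying $\gamma_r$ to both coordinates. The strips are standard with $q=(1/s,1)$ and $t=(1/g,0)$.

Now suppose that $*$ preserves $C_1$ and $C_2$. After rescaling, $g_1(x)=s/x$ and $g_2(x)=1/(sx)$, and $\gamma_1,\gamma_2\in H$. Each strip of $a$ stays in one plane $\pi_r$. In each step its upper row is multiplied by $\gamma_r^{-1}$ and its lower row by $\gamma_r$. Both planes occur, so two consecutive strips lie in different planes, and their common row shows that $\gamma_2=\gamma_1^{-1}$. Lines $M_{kl}$ in $\B$ then obey the same rule as the $L_{ij}$ in the same plane. With $q=(1/\gamma_1,0)$ and $t=(s,1)$ we conclude that $a$ has the form \eqref{eqgroup}, and that $b$ has this form in all sufficiently late columns.

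It remains to treat the early columns of $b$. By \eqref{eqorth} the first strip of $b$ lies entirely in $\B$, so \eqref{eqgroup} holds throughout rows $1$ and $2$. Assume it holds in row $k$, and apply Lemma \ref{lempencil} to the $k$-th strip of $b$ and the pencil $\A_k=(O_r,\pi_r)$. Either $b_{k+1,l}=g_r(b_{kl})$ for all $l$, or row $k+1$ is an orbit of $\gamma_r^{-1}$. In both cases \eqref{eqgroup} extends from the late columns to all of row $k+1$.
\end{proof}

\subsection{Concurrent and coplanar lines}

\begin{proposition}\label{proprest}
In all other cases $n=2$ and the bigrid is of group type.
\end{proposition}
\begin{proof}
The spaces $\A$ and $\B$ are orthogonal and are spanned by isotropic vectors. If both have dimension $3$, the form cannot have rank $1$ on them, so $\A=\B$ is totally isotropic. Otherwise one of them has dimension $2$. It contains infinitely many of our lines, and so is a pencil. In either case, for one of the two arrays, all lines in late columns are coplanar or concurrent.

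If they are coplanar, the plane cuts $S$ in the graph of a map $g$ with $g^2=1$. For $n\geq3$, rows $1$ and $3$ would then agree in late columns. If they are concurrent and $n\geq3$, then by \eqref{eqproj} row $2$ would advance both by $\gamma$ and by $\gamma^{-1}$, and so be eventually periodic. Both conclusions contradict regularity. Hence $n=2$, and every $L_{1j}$ meets every $M_{1l}$.

We claim that all lines of both strips are coplanar or concurrent. If $\A=\B$ has dimension $3$ this follows from \eqref{eqorth}. Otherwise, by symmetry, let $\B$ be a pencil $(O,\pi)$. By Lemma \ref{lempencil} the $L_{1j}$ all lie in $\pi$ or all pass through $O$. If $\dim\A=3$, then $\A$ is totally isotropic, and the claim follows from \eqref{eqorth} again. If $\A$ is a pencil $(O',\pi')$, we apply the lemma to both strips. When $\pi'=\pi$ all lines lie in $\pi$. When $\pi'\neq\pi$ all lines pass through $O=O'$.

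In the concurrent case \eqref{eqproj} shows that rows $a_1$ and $b_2$ are orbits of $\gamma^{-1}$, while $a_2$ and $b_1$ are orbits of $\gamma$. Let $H$ contain $\gamma$. The products $a_{1j}a_{2j}$ and $b_{1l}b_{2l}$ are constant, and after rescaling they equal $s$ and $1/s$. Both strips are standard with $q=(1/\gamma,0)$ and $t=(s,1)$.

In the coplanar case $a_{2j}=\sigma(a_{1j})$ and $b_{2l}=\sigma(b_{1l})$ for an involution $\sigma$. Now \eqref{eqcross} holds whatever the first rows are, and we need a further consequence of perfection. This case is Proposition \ref{propcop}.
\end{proof}

Propositions \ref{propexamples}, \ref{propquadric}, \ref{proppencils} and \ref{proprest} together give the classification.

\begin{theorem}\label{thmmain}
Let $n\geq2$. A regular bigrid is perfect if and only if it is of Schur type \eqref{eqschur} or of group type \eqref{eqgroup}. Every bigrid of group type is a limit of bigrids on elliptic curves.
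\end{theorem}

When $q$ or $t$ lies outside the identity component of $\Gamma$, the limit in Proposition \ref{propexamples} lets that parameter scale as $p^{1/2}$. Limits of this kind are outside the setting of \cite{vdBRmult, vdBRmeas}, where $q$ and $t$ are fixed.

\section{Dual families}\label{secdual}

We call a family of functions $R_\lambda\in V_\lambda$ \emph{triangular} if the $R_\kappa$ with $\kappa\subset\lambda$ form a basis of $V_\lambda$ for each $\lambda$. The elliptic biorthogonal functions are triangular, and they satisfy the symmetry \eqref{eqdual} below \cite[Theorem 5.4]{RainsBCn}. There the symmetry is deduced from the interpolation functions. We show that the implication can be reversed.

\begin{lemma}\label{lemdual}
If the Cauchy matrices of two regular bigrids of shape $m^n$ satisfy $K\sim\hat K^T$, then $K\sim1$.
\end{lemma}
\begin{proof}
We use induction on $m+n$, the cases $m=0$ and $n=0$ being trivial. Split the partitions into those with $\lambda_1<m$ and those with $\lambda_1=m$. Write $K_{00},K_{01},K_{10},K_{11}$ for the blocks of $K$. The following facts hold for any regular bigrid.

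\emph{(a) The block $K_{00}$ is the Cauchy matrix of shape $(m-1)^n$, with rescaled columns.} Indeed, the $F_\lambda$ with $\lambda_1<m$ share the factor $\langle b_{1m}\rangle$, and they span $\langle b_{1m}\rangle\Lambda_{m-1}$.

\emph{(b) Column $\mu$ of $K_{01}$ is a combination of the columns $\kappa\subset\mu$ of $K_{00}$.} Consider an element of $\Lambda_{m-1}$ which vanishes at $a_\kappa$ for all $\kappa\subset\mu$ with $\kappa_1<m$. By Lemma \ref{lembases} it is a combination of $G_\nu$ with $\nu\not\subset\mu$, so it vanishes at $a_\mu$.

\emph{(c) The Schur complement $\bar K=K_{11}-K_{10}K_{00}^{-1}K_{01}$ is equivalent to the Cauchy matrix of the bigrid with its first rows deleted.} Row $\lambda$ of $\bar K$ lists the values of $F_\lambda-\langle b_{1m}\rangle P_\lambda$, where $P_\lambda\in\Lambda_{m-1}$ is chosen so that the difference vanishes at all $a_\mu$ with $\mu_1<m$. Therefore
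\[
F_\lambda-\langle b_{1m}\rangle P_\lambda=\sum_{\nu_1=m}X_{\lambda\nu}G_\nu
\]
for some matrix $X$, and $\bar K\sim X$. Setting $x_1=b_{1m}$ as in Lemma \ref{lemdelete}(3) shows that, up to scaling rows and columns, $X$ expands the $F_{\bar\lambda}$ in terms of the $G_{\bar\nu}$. So the smaller Cauchy matrix is also equivalent to $X$.

Equivalence of matrices preserves property (b). It also induces equivalences of the blocks $K_{00}$ and of the Schur complements. Since $K\sim\hat K^T$, the matrix $K$ thus has the analogue of (b) for rows as well. We can then clear both off-diagonal blocks by triangular operations, so that $K\sim K_{00}\oplus\bar K$. By (a) and (c) the induction hypothesis applies to both summands.
\end{proof}

\begin{theorem}\label{thmdual}
Let $n\geq2$, and let $R_\lambda$ and $\hat R_\lambda$ be triangular families for two regular bigrids $(a,b)$ and $(\hat a,\hat b)$. Then
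\begin{equation}\label{eqdual}
R_\lambda(a_\mu)=\hat R_\mu(\hat a_\lambda)\qquad\text{for all }\lambda,\mu
\end{equation}
holds if and only if each of the two bigrids is of Schur type or of group type, and there are nonzero constants $c_\kappa$ such that
\[
R_\lambda(x)=\sum_{\kappa\subset\lambda}c_\kappa\hat R^*_\kappa(\hat a_\lambda)R^*_\kappa(x),\qquad
\hat R_\mu(x)=\sum_{\kappa\subset\mu}c_\kappa R^*_\kappa(a_\mu)\hat R^*_\kappa(x).
\]
\end{theorem}
\begin{proof}
These formulas imply \eqref{eqdual}, since both sides become the same sum over $\kappa\subset\lambda\cap\mu$. Conversely, assume \eqref{eqdual}. On each box $m^n$ the matrix $R_\lambda(a_\mu)$ is equivalent both to $K$ and to $\hat K^T$. By Lemma \ref{lemdual} and Corollary \ref{corbasic} both bigrids are perfect, so Theorem \ref{thmmain} applies.

Write $R_\lambda=\sum_\kappa U_{\lambda\kappa}R^*_\kappa$ and $\hat R_\mu=\sum_\kappa\hat U_{\mu\kappa}\hat R^*_\kappa$, and put $N_{\mu\kappa}=R^*_\kappa(a_\mu)$ and $\hat N_{\lambda\kappa}=\hat R^*_\kappa(\hat a_\lambda)$. All four matrices are triangular, and \eqref{eqdual} reads $UN^T=\hat N\hat U^T$. Hence $\hat N^{-1}U=(N^{-1}\hat U)^T$ is triangular and has triangular transpose. It is therefore diagonal, and its entries are the $c_\kappa$.
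\end{proof}

\appendix
\section{The coplanar case}\label{appcop}

\begin{proposition}\label{propcop}
Let $n=2$. Suppose $(a,b)$ is perfect, and that $a_{2j}=\sigma(a_{1j})$ and $b_{2l}=\sigma(b_{1l})$ for all $j$ and $l$, where $\sigma$ is a M\"obius involution. Then the bigrid is of group type.
\end{proposition}
\begin{proof}
Choose the coordinate so that $\sigma(x)=-x$, and write $u_j=a_{1j}$ and $w_l=b_{1l}$. By regularity the $u_j^2$ and $w_l^2$ are finite, nonzero and pairwise distinct. The functions $\psi_h(x)=\prod_{g\leq h}(x+w_g)/(x-w_g)$ from Section \ref{seccross} satisfy $\psi_h(-x)=1/\psi_h(x)$.

All $R^*_{(r)}$ with $r\geq3$ vanish at the nodes $a_\mu$ for $\mu=(0,0),(1,0),(2,0),(2,1)$. The values of $\psi_h(x_1)\psi_h(x_2)$ at these nodes are $1$, $X_h$, $X_hY_h$ and $Y_h$, where
\[
X_h=\psi_h(u_1)/\psi_h(u_0),\qquad Y_h=\psi_h(u_2)/\psi_h(u_1).
\]
These four sequences in $h$ are therefore linearly dependent. The determinant of four consecutive terms gives, for $l\geq1$,
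\begin{multline}\label{eqfour}
(X_l-X_{l-1})(X_{l+2}-X_{l+1})(Y_{l+1}-Y_{l-1})(Y_{l+2}-Y_l)\\=(Y_l-Y_{l-1})(Y_{l+2}-Y_{l+1})(X_{l+1}-X_{l-1})(X_{l+2}-X_l).
\end{multline}
With $d_h=(u_1-w_h)(u_0+w_h)$ we compute
\[
\frac{X_h}{X_{h-1}}-1=\frac{2w_h(u_0-u_1)}{d_h},\qquad
\frac{X_{h+1}}{X_{h-1}}-1=\frac{2(u_0-u_1)(w_h+w_{h+1})(u_0u_1-w_hw_{h+1})}{d_hd_{h+1}}.
\]
Together with $d_h^2X_h/X_{h-1}=(u_0^2-w_h^2)(u_1^2-w_h^2)$, this yields
\[
\frac{(X_{l+1}-X_{l-1})(X_{l+2}-X_l)}{(X_l-X_{l-1})(X_{l+2}-X_{l+1})}=\frac{(w_l+w_{l+1})(w_{l+1}+w_{l+2})}{w_lw_{l+2}}\,\rho_l(u_0,u_1),
\]
where
\[
\rho_l(x,y)=\frac{(xy-w_lw_{l+1})(xy-w_{l+1}w_{l+2})}{(x^2-w_{l+1}^2)(y^2-w_{l+1}^2)}.
\]
So \eqref{eqfour} says that $\rho_l(u_0,u_1)=\rho_l(u_1,u_2)$. Deleting initial columns, we find that $\rho_l(u_j,u_{j+1})$ has the same value for all $0\leq j\leq l$. Clearing denominators shows that these points $(u_j,u_{j+1})$, and also $(w_l,w_{l+1})$, lie on a curve
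\begin{equation}\label{eqcurve}
c_1x^2y^2+c_2(x^2+y^2)+c_3xy+c_4=0,\qquad (c_1,c_2,c_3,c_4)\neq0.
\end{equation}

At most one such curve contains infinitely many of the $(u_j,u_{j+1})$, including two consecutive ones. Indeed, suppose we had two independent equations. If $c_2\neq0$ in one of them, then $xy$ and $x^2+y^2$ take only finitely many values. Otherwise $xy$ is constant, which contradicts $u_j\neq u_{j+2}$. So for large $l$ the curve \eqref{eqcurve} is a fixed curve $\Phi$. It contains all $(u_j,u_{j+1})$, and it contains $(w_l,w_{l+1})$ for large $l$. We only used the functions $R^*_{(r)}$, so by Step 2 of Proposition \ref{propcross} we may exchange the roles of $u$ and $w$. By uniqueness $\Phi$ contains all $(w_l,w_{l+1})$.

The curve $\Phi$ is symmetric, and has the two distinct points $(u_j,u_{j\pm1})$ over each $u_j$ with $j\geq1$. So it is reduced and contains no fiber. Let $\tau$ be the automorphism sending $(x,y)$ to $(y,x')$, where $x$ and $x'$ are the two solutions of $\Phi(y,\cdot)=0$. It advances both sequences of pairs, and it commutes with $\sigma\times\sigma$.

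If $\Phi$ is irreducible, we parametrize its smooth locus by $(\xi(v),\xi(v+q))$ as in Proposition \ref{propquadric}. Then $\tau$ is translation by $q$, and our points are smooth because $\tau$ does not fix them. Since $\sigma\times\sigma$ commutes with a translation of infinite order, it is itself a translation, say by $-t$. Thus $\sigma(\xi(v))=\xi(v-t)$, and both strips are standard.

If $\Phi$ is reducible, it consists either of the graphs of $g$ and $g^{-1}$, or of the graphs of two involutions with product $g$. In both cases $g$ has infinite order. Let $H$ contain $g$, and in the second case rescale so that the involutions are $x\mapsto s^{\pm1}/x$. Then $u_j$ and $w_j$ have the form $\xi(v+jq)$, with $q=(g,0)$ in the first case and $q=(s,1)$ in the second. The involution $\sigma$ preserves $\Phi$, so it either lies in $H$ or is a map $x\mapsto\epsilon/x$. Suppose the latter. In the first case we may rescale to get $\epsilon=1$. In the second case $\sigma$ must exchange the two involutions, which gives $\epsilon^2=1$. In every case $\sigma(x)=\epsilon x^{\pm1}$ with $\epsilon^2=1$, so $\sigma(\xi(v))=\xi(v-t)$ for $t=(\epsilon,0)$ or $t=(\epsilon,1)$. Again both strips are standard.
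\end{proof}

\end{document}
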